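\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:Grothendieck}}
\newtheorem*{introB}{Theorem~\ref{thm:Yoneda}}
\newtheorem*{introC}{Theorem~\ref{thm:homs}}
\newtheorem*{introD}{Theorem~\ref{thm:cocompletion}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Spc}{\mathcal S}
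\newcommand{\W}{\mathbb W}
\newcommand{\V}{\mathsf V}
\newcommand{\PP}{\mathsf P}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cech}{\check{\mathrm C}}
\newcommand{\ord}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{\mathsf{PSh}}
\DeclareMathOperator{\LFib}{LFib}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ev}{Ev}

\title{Yoneda's lemma for enriched internal higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Grothendieck construction and Yoneda's lemma for higher categories that are internal to an $\infty$-topos $\BB$ and enriched in an arbitrary monoidal $\BB$-category, or more generally in an $(\infty,2)$-category internal to $\BB$. We determine when the mapping objects between presheaves exist in the base. Over a biclosed, complete and cocomplete base, we show that presheaves form the free cocompletion.
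\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $\BB$ be an $\infty$-topos. A $\BB$-category is a sheaf of $\infty$-categories on $\BB$, and its mapping objects lie in the universe $\Omega$, which is the sheaf $A\mapsto\BB_{/A}$. Martini~\cite{Mar21} proved the two statements on which the theory of such categories rests: functors into $\Omega$ are the same as left fibrations, and Yoneda's lemma holds for $\Omega$-valued presheaves.

In many examples the mapping objects carry more structure, and this structure itself varies over $\BB$. In equivariant stable homotopy theory, the maps between two $H$-objects form a genuine $H$-spectrum. In a sheaf of linear categories over a ringed topos they form a module over the structure sheaf. In a sheaf of $(\infty,n+1)$-categories they form a sheaf of $(\infty,n)$-categories. Each time, $\Omega$ has been replaced by a monoidal $\BB$-category $\V$. One cannot treat this situation by applying the enriched Yoneda lemma section by section. Already for $\V=\Omega$, a presheaf is not determined by its values on global objects, of which there may be none.

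For ordinary categories, the common generalisation of internal and enriched category theory is Shulman's theory of enriched indexed categories~\cite{Shu}. In this paper we establish its Yoneda lemma for higher categories, with no hypothesis on $\V$.

\subsection*{Main results}
A \emph{base} is a Segal object $\W$ in $\Cat(\BB)$ such that $\W_0$ is a $\BB$-groupoid. The bases with $\W_0\simeq 1$ are the deloopings $B\V$ of monoidal $\BB$-categories, and every sheaf of $(\infty,2)$-categories is a base. We do not assume that $\W$ is symmetric or closed, or that it has any limits or colimits. We define $\W$-categories and modules between them. By Proposition~\ref{prop:comparison}, these are the enriched categories of Gepner and Haugseng~\cite{GH} and the bimodules of Haugseng~\cite{Hau}, interpreted compatibly in all contexts.

At this level of generality, the maps between two presheaves need not form an object of $\W$. We therefore also allow \emph{graded} categories, whose mapping objects are presheaves on $\W$. To each $\W$-category $C$ we attach a graded category $\PP(C)$ of presheaves. Our first result is the enriched form of the Grothendieck construction.

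\begin{introA}
For any base $\W$ and any $\W$-categories $C$ and $D$, there is an equivalence of $\BB$-categories
\[
[D,\PP(C)]_{\W}\simeq\mathsf{Mod}(C,D)
\]
that is natural in $C$ and $D$.
\end{introA}

The theorem provides a universal module $\ev$ from $C$ to $\PP(C)$, and a functor $h\colon C\to\PP(C)$ that classifies the identity module of $C$.

\begin{introB}
For any base $\W$ and any $\W$-category $C$, there is a canonical equivalence of modules
\[
\PP(C)(h(-),-)\simeq\ev .
\]
In particular, $h$ is fully faithful.
\end{introB}

For $\W=B\Omega$ these statements give back the two main theorems of~\cite{Mar21}; see Remark~\ref{rem:recover}. We then ask when $\PP(C)$ is again a $\W$-category. Presheaves make sense on any \emph{precategory}, a notion that includes both $\W$-categories and unenriched $\BB$-categories, and for these there is an exact answer.

\begin{introC}
A large base $\W$ is right closed and locally complete if and only if, in every context, the presheaves on every small precategory form a $\W$-category.
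\end{introC}

Finally, call $\W$ a \emph{cosmos} if it is closed on both sides, locally complete and locally cocomplete. Every presentably monoidal $\BB$-category gives an example.

\begin{introD}
Let $\W$ be a cosmos and $C$ a small $\W$-category. Then $\PP(C)$ has all small weighted colimits, and for every univalent $\W$-category $X$ with such colimits, restriction along $h$ is an equivalence
\[
\Fun^{\mathrm{cc}}_{\W}(\PP(C),X)\simeq\Fun_{\W}(C,X).
\]
\end{introD}

The proofs trade enrichment for a change of topos. We replace each mapping object $\hom(x,y)\in\V$ by the slice $\V_{/\hom(x,y)}$. This turns a $\V$-enriched category into an \emph{unenriched} Segal object of the $\infty$-topos $\EE$ of simplicial objects in $\BB$, equipped with a map to $B\V$. Martini's theorems, which we use and do not reprove, apply in $\EE$. We find $\PP(C)$ inside an Artin gluing of the resulting category of $\EE$-presheaves. The main point is that the mapping objects of this gluing are right fibrations over $\V$ (Lemma~\ref{lem:end}), so that they can be read as enriched mapping objects again.

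\subsection*{Related work}
The results of~\cite{Mar21} have been extended to cocartesian fibrations~\cite{Mar22}, and Martini and Wolf~\cite{MW24} proved the universal property of $\Omega$-valued presheaves. Versions of Yoneda's lemma are known over bases that are not topoi~\cite{Stenzel,Con} and in $(\infty,2)$-topoi~\cite{AM}. Ruit~\cite{Ruit} studies internal categories by means of equipments, and Cavallo, Riehl and Sattler~\cite{CRS} prove directed univalence for simplicial objects in an $\infty$-topos. In these results the internal categories are not enriched.

For $\BB=\Spc$ and a monoidal base, the enriched Yoneda lemma and the universal property of presheaves are due to Hinich~\cite{Hin20,Hin23}; see also~\cite{Ber,Hei23,Hei24,RZ}. For ordinary categories, our theorems correspond to results of Shulman~\cite{Shu} in the indexed case and of Street~\cite{Street} for enrichment in a bicategory. We are not aware of an earlier treatment of enrichment in a monoidal category internal to an $\infty$-topos.

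Several ingredients have classical antecedents. Graded categories go back to Wood~\cite{Wood}, and their Yoneda lemma is discussed in~\cite{LW}. Encoding them by a map of double categories is a case of the correspondence between span-valued lax functors and discrete double fibrations~\cite{Lam}. A different passage from enriched to internal categories, for cartesian bases, is used in~\cite{MSV}. Our use of collages follows~\cite{AF,Hin20}. The derivation of a universal property from the classification of modules follows a familiar pattern of formal category theory, for which see~\cite{AMcD}.

\section{Preliminaries}

\subsection{General conventions and notation}
We use the language of~\cite{HTT} and the conventions of~\cite{Mar21}. In this section $\XX$ is an arbitrary $\infty$-topos. We write
\[
\XX\subset\Cat(\XX)\subset\Seg(\XX)\subset\XX_\Delta
\]
for the constant, the complete Segal, the Segal and all simplicial objects. The universe is denoted by $\Omega$, and $\PSh(C)=[C^{\op},\Omega]$. Objects of the universe enlargement $\widehat\XX$ are called large. They are sheaves of large $\infty$-groupoids on $\XX$, so it is enough to consider contexts in $\XX$. We apply results about small objects to large ones by enlarging the universe. All our constructions commute with the base change $\pi_A^*\colon\XX\to\XX_{/A}$, which lets us assume that a given context $A$ is final.

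Let $\Cech\colon\XX\to\XX_\Delta$ be the right adjoint of $(-)_0$. For a Segal object $D$ and a map $S\to D_0$ we put $D|_S=D\times_{\Cech D_0}\Cech S$. A map $C\to D$ of Segal objects is \emph{fully faithful} if $C\simeq D|_{C_0}$.

Let $L\colon\XX_\Delta\to\Cat(\XX)$ be the reflection. If $C$ is a Segal object, then $C\to LC$ is fully faithful and a cover in degree $0$. For $\XX=\Spc$ this is~\cite[\S~14]{Rezk}. In general one applies Rezk's completion objectwise in a presheaf topos of which $\XX$ is a left exact localisation, and then localises. Note that $\PSh(C)\simeq\PSh(LC)$.

\subsection{Right fibrations and presheaves}
A map $T\to Z$ in $\XX_\Delta$ is a right fibration if the last vertex induces equivalences $T_n\simeq Z_n\times_{Z_0}T_0$. Left fibrations are defined using the first vertex. We need the following facts from~\cite[\S\S~4.1, 4.3 and~4.7]{Mar21}.
\begin{enumerate}
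\item[(R1)] Right fibrations form a local class. They are the right class of a factorisation system whose left class, the \emph{final} maps, is generated by the maps $A\times\{n\}\to A\times\Delta^n$ with $A\in\XX$. Every map between constant objects is a right fibration.
\item[(R2)] Final maps are stable under products. Applying this in $\XX_{/A}$, we see that if $T'\to T$ is a final map over $A\in\XX$ and $S\to A$ is any map in $\XX_\Delta$, then $T'\times_AS\to T\times_AS$ is final.
\item[(R3)] Let $Z$ be an $\XX$-category, let $A\in\XX$ and let $T\to A\times Z$ be a right fibration. Then $T\to A$ has a final section if and only if $T\simeq Z_{/z}$ for some $z\colon A\to Z$. This condition is local in $A$.
\end{enumerate}

\begin{theorem}[{\cite[Theorems~4.5.1 and~4.7.8]{Mar21}}]\label{thm:Martini}
\leavevmode
\begin{enumerate}
\item There is an equivalence $\Fun_\XX(K,\Omega)\simeq\LFib(K)$ that is natural in $K\in\XX_\Delta$.
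\item Let $C$ be an $\XX$-category, let $\map_C$ classify $\Tw(C)\to C^{\op}\times C$, and let $h\colon C\to\PSh(C)$ be its transpose. Then evaluation at the identity is an equivalence $\map_{\PSh(C)}(h(-),-)\simeq\ev$.
\end{enumerate}
\end{theorem}
Statement~(1) is proved for arbitrary simplicial objects in~\cite[\S~4.5]{Mar21}. In~(2), \emph{evaluation at the identity} means that the equivalence commutes with the canonical maps from $\Tw(C)$ to the two associated left fibrations, which is how it is constructed there.

In \S~\ref{sec:cocompletion} we also use the following consequence of~\cite[\S~7.1]{MW24}. For any functor $\mu\colon D\to\PSh(C)$, the functor $\mu^*\colon G\mapsto\map(\mu(-),G)$ has a left adjoint $\mu_!\colon\PSh(D)\to\PSh(C)$.

\subsection{Correspondences}
Let $C$ and $D$ be Segal objects in $\XX$, and put $(C\boxtimes D)_{m,n}=C_m\times D_n$. A \emph{correspondence} from $C$ to $D$ is a bisimplicial object $M$ over $C\boxtimes D$ such that the last vertex of $\ord m$ and the first vertex of $\ord n$ induce equivalences
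\[
M_{m,n}\simeq C_m\times_{C_0}M_{0,0}\times_{D_0}D_n .
\]
Correspondences form an $\infty$-category $\Corr(C,D)$. We write $M(f,g)$ for the pullback of $M$ along $f\boxtimes g$, and $1$ for an identity functor.

The \emph{collage} of $M$ is the simplicial object over $\Delta^1$ whose $k$-simplices are $C_k\sqcup\bigsqcup_{m+1+n=k}M_{m,n}\sqcup D_k$. The displayed condition is the Segal condition for the collage. Thus $\Corr(C,D)$ is the $\infty$-category of Segal objects over $\Delta^1$ with fibres $C$ and $D$.

A Segal object $X$ has an identity correspondence $X(1,1)_{m,n}=X_{m+1+n}$, with collage $\Delta^1\times X$. Given $f\colon C\to X$ and $g\colon D\to X$, a map $M\to X(f,g)$ is the same as an extension of $(f,g)$ to the collage of $M$. In particular, when $C=D$, a natural transformation $f\to g$ is a map $C(1,1)\to X(f,g)$.

\begin{lemma}\label{lem:diagonal}
For a bisimplicial object $Z$ in $\XX$, let $\LFib^2(Z)$ be the $\infty$-category of maps $M\to Z$ for which the first vertices induce equivalences $M_{m,n}\simeq Z_{m,n}\times_{Z_{0,0}}M_{0,0}$. Restriction to the diagonal is an equivalence $\LFib^2(Z)\simeq\LFib(\diag Z)$. The dual statement holds for last vertices and right fibrations.
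\end{lemma}
\begin{proof}
Both conditions are stable under base change and can be checked on a cover. By descent, both sides therefore carry colimits in $Z$ to limits, and we may assume that $Z=A\times(\Delta^m\boxtimes\Delta^n)$ with $A\in\XX$. The two sides then consist of the functors
\[
(\Delta_{/\ord m}\times\Delta_{/\ord n})^{\op}\to\XX_{/A}
\qquad\text{and}\qquad
(\Delta_{/\ord m\times\ord n})^{\op}\to\XX_{/A}
\]
that invert the maps preserving first vertices. By Joyal's delocalisation theorem~\cite{Stev}, for every category $J$ the first vertex functor $(\Delta_{/J})^{\op}\to J$ is the localisation at these maps. A finite product of localisations is a localisation, and the first vertex functors commute with the diagonal. Hence the functor in question is the identity of $\Fun(\ord m\times\ord n,\XX_{/A})$.
\end{proof}

\begin{proposition}\label{prop:corr}
There is a natural equivalence $\Corr(C,D)\simeq\Fun_\XX(D,\PSh(C))$. It carries $X(f,g)$ to the transpose of $\map_{LX}(f(-),g(-))$.
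\end{proposition}
\begin{proof}
Reversing the first index identifies $\Corr(C,D)$ with $\LFib^2(C^{\op}\boxtimes D)$. Now apply Lemma~\ref{lem:diagonal} and Theorem~\ref{thm:Martini}. The correspondence $X(1,1)$ is sent to $\Tw(X)$, which is a pullback of $\Tw(LX)$ because $X\to LX$ is fully faithful.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $f\colon C\to X$ be a map of Segal objects and let $M\in\Corr(C,X)$. The canonical map $C(1,1)\to X(f,f)$ induces an equivalence
\[
\map(X(f,1),M)\simeq\map(C(1,1),M(1,f)).
\]
Dually, $\map(X(1,f),M)\simeq\map(C(1,1),M(f,1))$ for $M\in\Corr(X,C)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:corr} we may assume that $C$ and $X$ are $\XX$-categories, and it suffices to show that $\Tw(C)\to C^{\op}\times_{X^{\op}}\Tw(X)$ is initial. We argue as in the proof of~\cite[Theorem~4.7.8]{Mar21}. By~\cite[Lemma~4.7.9]{Mar21}, it is enough to check this on the fibre over each object $c$ of $C^{\op}$. There the map is $C_{c/}\to X_{f(c)/}$, which is initial because it preserves the initial sections given by the identities.
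\end{proof}

\section{Enriched $\BB$-categories}
In this section we define enriched categories as Segal objects over the base, and we compare this definition with the operadic one.

We fix an $\infty$-topos $\BB$ and put $\EE=\BB_\Delta$, so that $\BB\subset\Cat(\BB)\subset\EE$. A simplicial object in $\EE$ has two simplicial directions. Unless we say otherwise, subscripts, correspondences and $\PSh$ refer to the outer one, that is, to the case $\XX=\EE$ of the previous section. A right fibration between objects \emph{of} $\EE$ will be called a \emph{contravariant} map, as in~\cite{RS}. Final maps are those of $\EE$, and $\Delta^n_v$ is the $n$-simplex regarded as an object of $\EE$. Size plays no role before \S~\ref{sec:homs}. Until then we state everything for small objects, and the large case follows on replacing $\BB$ by $\widehat\BB$.

\subsection{Categories and modules}
\begin{definition}
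A \emph{base} is a Segal object $\W$ in $\Cat(\BB)$ with $\W_0\in\BB$. A \emph{precategory} over $\W$ is a Segal object $C$ in $\EE$ with $C_0\in\BB$, together with a map $p\colon C\to\W$. A \emph{functor} is a map over $\W$. If $q\colon D\to\W$ is a second precategory, the $\infty$-category of \emph{premodules} from $C$ to $D$ is
\[
\PMod(C,D)=\Corr(C,D)_{/\W(p,q)} .
\]
\end{definition}
We use the same terms for arbitrary Segal objects over $\W$. For functors $f$ and $g$ into $X$, the correspondence $X(f,g)$ is a premodule. Lemma~\ref{lem:extension} remains true for premodules, by passing to fibres.

For objects $x,y\colon A\to C_0$ we write $C_1(x,y)$ for the pullback of $C_1$ along $(x,y)\colon A\to C_0\times C_0$. In particular, $\W_1(a,b)$ is a $\BB_{/A}$-category. Composition in $\W$ is written in diagrammatic order, as $\otimes\colon\W_1(a,b)\times_A\W_1(b,c)\to\W_1(a,c)$. The image under $p$ of an object is its \emph{type}, and the image of an arrow is its \emph{grade}.

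\begin{definition}
Let $S\in\BB$. An object $T\to S\times\W_1$ of $\EE$ is \emph{representable over $S$} if $T\to\W_1$ is contravariant and $T\to S$ has a final section.
\begin{enumerate}
\item A precategory $C$ is \emph{graded} if $C_1\to\W_1$ is contravariant.
\item It is a \emph{$\W$-category} if $C_1$ is representable over $C_0\times C_0$.
\item A premodule $M$ from $C$ to $D$ is a \emph{module} if $M_{0,0}$ is representable over $C_0\times D_0$. Modules span a full subcategory $\Mod(C,D)\subset\PMod(C,D)$.
\end{enumerate}
\end{definition}
By (R1)--(R3), representability is stable under base change in $S$ and local in $S$. In a $\W$-category we have $C_1(x,y)\simeq\W_1(px,py)_{/\hom(x,y)}$ for an object $\hom(x,y)$. Thus an arrow $x\to y$ of grade $u$ is a map $u\to\hom(x,y)$, and composing the universal arrows gives $\hom(x,y)\otimes\hom(y,z)\to\hom(x,z)$.

For $a\colon A\to\W_0$, let $\one_a$ be the constant simplicial object $A$, regarded as a precategory via $A\to\W_0\to\W$. For Segal objects $D$ and $X$ over $\W$, let $\Fun_\W(D,X)$ be the Segal space $\ord n\mapsto\map_{/\W}(\Delta^n\times D,X)$. Its mapping spaces are
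\begin{equation}\label{eq:transformations}
\map(f,g)\simeq\map_{\PMod(D,D)}(D(1,1),X(f,g)).
\end{equation}
A precategory $X$ is \emph{univalent} if $\Fun_\W(\one_a,X)$ is complete for all $a$. Reversing the outer simplicial direction gives a base $\W^{\op}$ and precategories $C^{\op}$ over it, with $\Fun_{\W^{\op}}(D^{\op},X^{\op})\simeq\Fun_\W(D,X)^{\op}$ and $\PMod(D^{\op},C^{\op})\simeq\PMod(C,D)$. Every statement therefore has a dual.

\subsection{Comparison with the operadic definition}
Let $Z$ be a Segal object in $\BB$. Both $Z$ and $\W$ define functors $(\BB\times\Delta)^{\op}\to\Cat_\infty$; let $\int Z$ and $\int\W$ be the associated cocartesian fibrations. We write $\Lax(Z,\W)$ for the $\infty$-category of functors $\int Z\to\int\W$ over $(\BB\times\Delta)^{\op}$ that preserve cocartesian lifts of maps in $\BB$ and of inert maps in $\Delta$. Such a functor is a family of maps $\int Z(A)\to\int\W(A)$ of generalised non-symmetric $\infty$-operads that is natural in $A$.

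\begin{proposition}\label{prop:comparison}
$\Lax(Z,\W)$ is equivalent, naturally in $Z$, to the full subcategory of $\Seg(\EE)_{/Z\times\W}$ spanned by those $C$ for which $C_0\simeq Z_0$ and $C_1$ is representable over $Z_1$.
\end{proposition}
\begin{proof}
Consider the full subcategory of $\Fun(\Delta^1,\Cat_\infty)$ spanned by the representable right fibrations. By the naturality of the Yoneda embedding~\cite{HHLN}, its target projection is the cocartesian fibration classified by the identity of $\Cat_\infty$. The cocartesian arrows are the squares that preserve final objects. Functors $s\colon\int Z\to\int\W$ over $(\BB\times\Delta)^{\op}$ are therefore the same as $\int Z$-indexed diagrams of representable right fibrations over the diagram $\W$.

As $\int Z$ is a left fibration, these are in turn the same as functors $C\colon(\BB\times\Delta)^{\op}\to\Cat_\infty$ over $Z\times\W$ whose fibre over each $z\in Z_n(A)$ is a representable right fibration $\W_n(A)_{/s(z)}\to\W_n(A)$. Since $\W_0$ is a groupoid, this forces $C_0\simeq Z_0$.

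The functor $s$ preserves cocartesian lifts of maps in $\BB$ precisely when the final objects of these fibres are stable under restriction. This means that $C_n\simeq(\W_n)_{/s_n}$ for a map $s_n\colon Z_n\to\W_n$; in particular $C_n$ is then a sheaf.

Next, let $z_1,\dots,z_n$ be the edges of the spine of $z$. On fibres over $z$, the Segal map of $C$ is a map $\W_n(A)_{/s(z)}\to\W_n(A)_{/(s(z_1),\dots,s(z_n))}$ over $\W_n(A)$. It is an equivalence if and only if $s$ carries the inert maps $z\to z_i$ to cocartesian arrows. By cancellation and the Segal condition for $\W$, this implies the same for all inert maps.

Finally, if $C$ is a Segal object as in the statement, then $C_n\to\W_n$ is contravariant and $C_n\to Z_n$ has a final section by (R2). Hence every such $C$ arises in this way.
\end{proof}

Thus the $\W$-categories with object of objects $S$ are the objects of $\Lax(\Cech S,\W)$. For $\BB=\Spc$ and $\W=B\V$, these are the categorical algebras of~\cite{GH}. Taking for $Z$ the join $\Cech C_0\star\Cech D_0$ and passing to collages, we see likewise that our modules are the bimodules of~\cite{Hau}.

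\begin{example}\label{ex:cartesian}
Let $f^*\colon\BB\to\YY$ be an algebraic morphism of $\infty$-topoi, and let $\V(A)=\YY_{/f^*A}$ with the cartesian monoidal structure. Algebras in a cartesian monoidal $\infty$-category are monoids, naturally with respect to product-preserving functors~\cite[\S~3.5]{GH}. So $\Lax(Z,B\V)$ consists of the natural families of functors $\int Z(A)\to\YY_{/f^*A}$ whose value at $z$ is the product of the values at the $z_i$.

The sheafification of $A\mapsto\int Z(A)$ is the left fibration $\mathsf Z\to\Delta^{\op}$ of $\BB$-categories classified by $Z$. By Theorem~\ref{thm:Martini}, arbitrary natural families of functors therefore form the $\infty$-category
\[
\Fun_\YY(f^*\mathsf Z,\Omega)\simeq\LFib_\YY(\Delta^{\op})_{/f^*\mathsf Z}\simeq(\YY_\Delta)_{/f^*Z}.
\]
The product condition singles out the Segal objects $K$ with $K_0\simeq f^*Z_0$.

For $\YY=\BB$ we conclude that $B\Omega$-categories are the Segal objects of $\BB$, and that their modules are the correspondences in $\BB$. For $\YY=\Fun(\Theta_n^{\op},\BB)$, restricting to the sheaves of $(\infty,n)$-categories shows that sheaves of $(\infty,n+1)$-categories are enriched categories in our sense.
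\end{example}

\section{Modules and Yoneda's lemma}
We first classify premodules in \S~\ref{sec:gluing}. From this we derive the Grothendieck construction in \S~\ref{sec:Grothendieck} and Yoneda's lemma in \S~\ref{sec:Yoneda}. In \S~\ref{sec:homs} and \S~\ref{sec:cocompletion} we study presheaves over bases with limits and colimits.

\subsection{The gluing construction}\label{sec:gluing}
Let $p\colon C\to\W$ be a precategory. By Proposition~\ref{prop:corr}, the correspondence $\W(p,1)$ is classified by a map $\nu_C\colon\W\to\PSh(C)$. We define a large Segal object of $\EE$ by
\[
\Gl(C)=\PSh(C)^{\Delta^1}\times_{\PSh(C)}\W ,
\]
using the target projection and $\nu_C$. Let $s\colon\Gl(C)\to\PSh(C)$ be the source projection and $\pi\colon\Gl(C)\to\W$ the second projection. The transformation $s\to\nu_C\pi$ classifies a premodule $\Ev$ from $C$ to $\Gl(C)$.

\begin{proposition}\label{prop:gluing}
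\leavevmode
\begin{enumerate}
\item For every Segal object $q\colon D\to\W$, the assignment $f\mapsto\Ev(1,f)$ is an equivalence $\Fun_\W(D,\Gl(C))\simeq\PMod(C,D)$.
\item Let $k\colon C\to\Gl(C)$ classify $C(1,1)$. Let $\theta\colon\Gl(C)(k,1)\to\Ev$ be the map of premodules that corresponds to $C(1,1)\simeq\Ev(1,k)$ under Lemma~\ref{lem:extension}. Then $\theta$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
By construction, $\Fun_\W(D,\Gl(C))$ is the slice of $\Fun_\EE(D,\PSh(C))$ over $\nu_Cq$. Proposition~\ref{prop:corr} identifies it with $\Corr(C,D)_{/\W(p,q)}$, which proves~(1).

For~(2), note that $y=sk$ is the unenriched Yoneda embedding. The map of correspondences underlying $\theta$ is the composite
\[
\Gl(C)(k,1)\xrightarrow{\ s\ }\PSh(C)(y,s)\xrightarrow{\ \simeq\ }\Ev,
\]
where the second map comes from Theorem~\ref{thm:Martini}. Indeed, both restrict to the identity of $C(1,1)$, so they agree by Lemma~\ref{lem:extension}.

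It remains to see that the first map is an equivalence. In an arbitrary context of $\EE$, let $c$ be an object of $C$ and let $F\to\nu_C(a)$ be an object of $\Gl(C)$. The object of maps from $k(c)=(\eta_c\colon y(c)\to\nu_C(pc))$ to it is
\[
\map(y(c),F)\times_{\map(y(c),\nu_C(a))}\W_1(pc,a).
\]
The right-hand leg sends $u$ to $\nu_C(u)\eta_c$, whose value at the identity of $c$ is $u$. By Theorem~\ref{thm:Martini} this leg is an equivalence, and hence so is the projection to $\map(y(c),F)$.
\end{proof}

We now compute the mapping objects of $\Gl(C)$. Let $a,b\colon1\to\W_0$ be objects, and let $C_{/a}$ be the simplicial object $\W(p,a)_{\bullet,0}$. Thus $(C_{/a})_0$ is the object of pairs $(c,t)$ with $t\in\W_1(pc,a)$. A global object of $\Gl(C)$ of type $a$ is a premodule from $C$ to $\one_a$, or equivalently a right fibration $F\to C_{/a}$ of simplicial objects in $\EE$. In particular, $F_m\simeq C_m\times_{C_0}F_0$. We write $F_m^i$ for $F_m$, regarded as an object over $(C_{/a})_0$ by means of the $i$th vertex.

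For $S\in\EE$ and $u\colon S\to\W_1(a,b)$, the arrow $\nu_C(u)$ is a map $u_*\colon C_{/a}\times S\to C_{/b}$. In degree $0$ it is $(c,t)\mapsto(c,t\otimes u)$; compare~\cite[Remark~4.7.7]{Mar21}. Let $G$ be a global object of type $b$ and let $T\to(C_{/a})_0$ be a map in $\EE$. The functor
\[
(u\colon S\to\W_1(a,b))\longmapsto\map_{/(C_{/b})_0}(T\times S,G_0)
\]
carries colimits to limits. It is therefore represented by an object $H(T,G)$ over $\W_1(a,b)$. For the same reason, $H(-,G)$ carries colimits to limits.

\begin{lemma}\label{lem:end}
\leavevmode
\begin{enumerate}
\item There is an equivalence over $\W_1(a,b)$, natural in $F$,
\[
\Gl(C)_1(F,G)\simeq\lim_{\alpha\colon\ord j\to\ord m}H(F_m^{\alpha(j)},G),
\]
where the limit is taken over the twisted arrow category of $\Delta$.
\item Suppose that $G_0\to\W_1$ is contravariant. Then $H(-,G)$ inverts final maps, and both $H(T,G)$ and $\Gl(C)_1(F,G)$ are contravariant over $\W_1(a,b)$.
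\end{enumerate}
\end{lemma}
\begin{proof}
A lift of $u\colon S\to\W_1(a,b)$ to $\Gl(C)_1(F,G)$ is a map $F\times S\to G$ of simplicial objects over $u_*$. By the end formula for natural transformations~\cite[Proposition~2.3]{Gla}, such maps form the space
\[
\lim_{\alpha\colon\ord j\to\ord m}\map_{/(C_{/b})_j}(F_m\times S,G_j).
\]
Since $G_j$ is the pullback of $G_0$ along the last vertex map $(C_{/b})_j\to(C_{/b})_0$, this proves~(1).

The map $(C_{/b})_0\to\W_1$ is a pullback of the map $C_0\to\W_0\times\W_0$ in $\BB$, so it is contravariant. Under the hypothesis of~(2), cancellation shows that $G_0\to(C_{/b})_0$ is contravariant. If $T'\to T$ and $S'\to S$ are final, then so is $T'\times S'\to T\times S$ by (R2). Hence the functor defining $H(T,G)$ inverts final maps in both $T$ and $S$. This gives the two claims about $H$, and the last claim follows from~(1).
\end{proof}

\subsection{The Grothendieck construction}\label{sec:Grothendieck}
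A \emph{presheaf} on $C$ in context $A\in\BB$ is an object $a\colon A\to\W_0$ together with a module $F$ from $C$ to $\one_a$. We write $F(c)\in\W_1(pc,a)$ for the object that represents $F_0$ at $c$.

Since representability is local, presheaves form a subsheaf of the restriction of $\Gl(C)_0$ to $\BB\subset\EE$. This sheaf has small values. Indeed, the objects $F_m\simeq C_m\times_{C_0}F_0$ are determined up to equivalence by a map $C_0\times A\to\W_1$, and $\EE$ is locally small. It is therefore represented by an object $P_0\in\BB$ with a map $P_0\to\Gl(C)_0$.

\begin{definition}
The \emph{category of presheaves} on $C$ is $\PP(C)=\Gl(C)|_{P_0}$. We denote by $\ev$ the restriction of $\Ev$ to $\PP(C)$.
\end{definition}

By Lemma~\ref{lem:end}(1), applied in context $P_0\times P_0$, the object $\PP(C)_1$ lies in $\EE$. So $\PP(C)$ is a precategory. For a precategory $D$, we define presheaves of $\infty$-categories on $\BB$ by
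\[
[D,\PP(C)]_\W(A)=\Fun_\W(A\times D,\PP(C)),\qquad\mathsf{Mod}(C,D)(A)=\Mod(C,A\times D).
\]

\begin{theorem}\label{thm:Grothendieck}
Let $\W$ be a base and let $C$ and $D$ be precategories. Then $\PP(C)$ is graded and univalent, and $f\mapsto\ev(1,f)$ is an equivalence of $\BB$-categories
\[
[D,\PP(C)]_\W\simeq\mathsf{Mod}(C,D)
\]
that is natural in $C$ and $D$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:end}(2), applied in context $P_0\times P_0$, shows that $\PP(C)$ is graded.

A functor $\Delta^n\times D\to\PP(C)$ is a functor to $\Gl(C)$ together with a lift of its degree $0$ part to $P_0$. That part is defined on a sum of copies of $D_0$, which lies in $\BB$. The lift is therefore unique if it exists, and it exists precisely when the $n+1$ associated premodules are modules. Hence the equivalence of Proposition~\ref{prop:gluing}(1) restricts to $\Fun_\W(D,\PP(C))\simeq\Mod(C,D)$, naturally in $D$.

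Now replace $D$ by $A\times D$. The left-hand side carries colimits in $A$ to limits, so we obtain an equivalence of $\BB$-categories. Taking $D=\one_a$ shows that $\PP(C)$ is univalent. Lastly, $\Mod(-,-)$ is a functor of both variables by restriction. The representing objects $\PP(C)$ thus form a contravariant functor of $C$, for which the equivalence is natural.
\end{proof}

\begin{remark}
Presheaves can also be described as right fibrations of unenriched $\BB$-categories. Let $a$ be a global object of $\W$, and regard $C_{/a}$ as a bisimplicial object in $\BB$. A presheaf of type $a$ is a right fibration over $C_{/a}$ in both directions. By Lemma~\ref{lem:diagonal} and Theorem~\ref{thm:Martini}, the $\infty$-category $\Mod(C,\one_a)$ is therefore equivalent to that of right fibrations over the $\BB$-category $L(\diag C_{/a})$ whose restriction to $(C_{/a})_0$ is representable over $C_0$.
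\end{remark}

\subsection{Yoneda's lemma}\label{sec:Yoneda}
If $C$ is a $\W$-category, then $C(1,1)$ is a module. It is classified by a functor $h\colon C\to\PP(C)$, the \emph{Yoneda embedding}.

\begin{theorem}[Yoneda's lemma]\label{thm:Yoneda}
Let $\W$ be a base and $C$ a $\W$-category. There is a unique map of premodules
\[
\theta\colon\PP(C)(h,1)\to\ev
\]
that extends $C(1,1)\simeq\ev(1,h)$, and it is an equivalence. In particular, for $c$ and $F$ in any context, the object $\hom(h(c),F)$ exists and is equivalent to $F(c)$, and $h$ is fully faithful.
\end{theorem}
\begin{proof}
Existence and uniqueness follow from Lemma~\ref{lem:extension}. The functor $\PP(C)\to\Gl(C)$ is fully faithful and carries $h$ to $k$. So $\theta$ is the restriction of the equivalence in Proposition~\ref{prop:gluing}(2). The composite $C(1,1)\to\PP(C)(h,h)\to\ev(1,h)$ and its second factor are equivalences. Hence so is the first factor, which says that $h$ is fully faithful.
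\end{proof}

\begin{corollary}\label{cor:representable}
Let $X$ be a univalent $\W$-category and $D$ a precategory. Then $g\mapsto X(1,g)$ identifies $\Fun_\W(D,X)$ with the full subcategory of $\PMod(X,D)$ spanned by those $M$ for which every restriction $M(1,d)$ to an object $d\colon\one_a\to D$ is of the form $X(1,x)$. The dual statement holds for $g\mapsto X(g,1)$.
\end{corollary}
\begin{proof}
For every $a$, the map $\Fun_\W(\one_a,X)\to\Fun_\W(\one_a,\PP(X))$ is a fully faithful map of complete Segal spaces. So $X_0\to\PP(X)_0$ is a monomorphism. Since $X\simeq\PP(X)|_{X_0}$, a functor into $\PP(X)$ factors through $X$, necessarily uniquely, if and only if it does so on objects. A premodule as in the statement is a module, so Theorem~\ref{thm:Grothendieck} applies.
\end{proof}

As in~\cite{Hin20} for $\BB=\Spc$, we obtain univalent completions.

\begin{corollary}
Every $\W$-category $C$ admits a fully faithful functor to a univalent $\W$-category $\bar C$ such that $\Fun_\W(\bar C,X)\simeq\Fun_\W(C,X)$ for all univalent $\W$-categories $X$.
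\end{corollary}
\begin{proof}
Let $\bar C$ be the restriction of $\PP(C)$ to the image of $C_0\to P_0$. It is univalent because $\PP(C)$ is, and it is a $\W$-category because representability is local. The functor $C\to\bar C$ is fully faithful and a cover on objects, so $LC\simeq L\bar C$. Proposition~\ref{prop:corr} gives $\PMod(X,\bar C)\simeq\PMod(X,C)$. The condition in Corollary~\ref{cor:representable} can be checked on a cover, and the claim follows.
\end{proof}

\begin{remark}\label{rem:recover}
Let $\W=B\Omega$, and identify $\BB$-categories $C$ and $D$ with $\W$-categories as in Example~\ref{ex:cartesian}. Then $\Mod(C,D)\simeq\LFib(C^{\op}\times D)$, formed in $\BB$. By Theorem~\ref{thm:homs} below, $\PP(C)$ is a $\W$-category. It represents the same functor as the $\BB$-category $[C^{\op},\Omega]$, and the two Yoneda embeddings classify the same correspondence. Thus Theorem~\ref{thm:Grothendieck} for $C=1$ and Theorem~\ref{thm:Yoneda} specialise to the two main theorems of~\cite{Mar21}.
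\end{remark}

\subsection{Mapping objects between presheaves}\label{sec:homs}
From now on $\W$ and all precategories may be large. The preceding constructions are carried out in $\widehat\BB$ and $\widehat\EE=(\widehat\BB)_\Delta$.

\begin{definition}
A precategory $C$ is \emph{small} if $C_0$ is small and $C_1$ receives a final map from a small object. A base $\W$ is \emph{right closed} if, in every context, each functor $v\otimes-\colon\W_1(b,c)\to\W_1(a,c)$ has a right adjoint $[v,-]$. It is \emph{left closed} if $\W^{\op}$ is right closed. It is \emph{locally complete} (or \emph{locally cocomplete}) if for all $a,b$ in context $A$, the $\BB_{/A}$-category $\W_1(a,b)$ is complete (or cocomplete) in the sense of~\cite{MW24}.
\end{definition}
A $\W$-category is small as soon as $C_0$ is. A small $\BB$-category $K$ becomes a small precategory via $K\to\one_a\to\W$, for any global object $a$.

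\begin{theorem}\label{thm:homs}
The following conditions on a base $\W$ are equivalent:
\begin{enumerate}
\item $\W$ is right closed and locally complete;
\item for every $A\in\BB$ and every small precategory $C$ over $\pi_A^*\W$, the graded category $\PP(C)$ is a $\pi_A^*\W$-category.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume~(1). After base change, we must show that $\PP(C)_1(F,G)\to\W_1(a,b)$ is representable for global presheaves $F$ and $G$ of types $a$ and $b$. As $\W_1(a,b)$ is complete, representable right fibrations over it are closed under small limits. By Lemma~\ref{lem:end}(1) it therefore suffices to treat $H(F_m^i,G)$.

By (R2), the object $F_m\simeq C_1\times_{C_0}\dots\times_{C_0}C_1\times_{C_0}F_0$ receives a final map from a small object. That object is a small colimit of objects $A\times\Delta^n_v$ with $A\in\BB$, each of which receives a final map from $A$. Using Lemma~\ref{lem:end}(2), we are reduced to $H(A,G)$ for a map $(c,t)\colon A\to(C_{/a})_0$. This right fibration classifies the presheaf $u\mapsto\map(t\otimes\pi_A^*u,G(c))$. It is represented by the $A$-indexed product of $[t,G(c)]$.

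Conversely, assume~(2). Fix global objects $a,b,c$ of $\W$, an object $v$ of $\W_1(a,b)$, a small $\BB$-category $K$ and a functor $\gamma\colon K^{\op}\to\W_1(a,c)$. Regard $K$ as a precategory via $\one_a$. Then $K_{/b}\simeq K\boxtimes\W_1(a,b)$ as a bisimplicial object in $\widehat\BB$, and $F=K\boxtimes\W_1(a,b)_{/v}$ is a presheaf of type $b$. By Lemma~\ref{lem:diagonal}, the functor $(x,w)\mapsto\map(w,\gamma(x))$ on $(K\times\W_1(a,c))^{\op}$ determines an object $G\to K_{/c}$, which is a presheaf of type $c$.

Let $u\colon S\to\W_1(b,c)$. The map $K\boxtimes S\to F\times S$ given by the identity of $v$ is final in each outer degree, and $G\to K_{/c}$ is contravariant in each outer degree. So maps $F\times S\to G$ over $u_*$ are the same as maps $K\boxtimes S\to G$ over $1\boxtimes(v\otimes u)$. By Lemma~\ref{lem:diagonal} again, $\PP(K)_1(F,G)$ thus classifies the presheaf
\[
u\longmapsto\lim_{K^{\op}}\map(v\otimes u,\gamma(-))
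\]
on $\W_1(b,c)$. By assumption it is representable. For $K=1$ this shows that $[v,\gamma]$ exists. For $a=b$ and $v$ the identity, it shows that $\gamma$ has a limit. The argument applies in every context, which proves~(1).
\end{proof}

\subsection{The universal property of presheaves}\label{sec:cocompletion}
Let $f\colon D\to X$ be a functor into a $\W$-category. The module $X(f,1)$ is classified by a functor $N_f\colon X\to\PP(D)$, the \emph{nerve} of $f$. Yoneda's lemma says that $N_h$ is the identity.

\begin{definition}
Let $K$ be a global presheaf on $D$ of type $a$. A \emph{$K$-weighted colimit} of $f$ is an object $x\colon\one_a\to X$ with a map $K\to N_f(x)$ such that the induced map of premodules $X(x,1)\to\PP(D)(K,N_f)$ is an equivalence. We call $X$ \emph{cocomplete} if, after any base change $\pi_A^*$, such colimits exist for all small $\W$-categories $D$. A functor is \emph{cocontinuous} if it preserves them after any base change. Such functors span a full subcategory $\Fun_\W^{\mathrm{cc}}\subset\Fun_\W$.
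\end{definition}

A \emph{cosmos} is a base that is left closed, right closed, locally complete and locally cocomplete. By the adjoint functor theorem of~\cite{MW22}, the delooping of a presentably monoidal $\BB$-category is a cosmos.

\begin{theorem}\label{thm:cocompletion}
Let $\W$ be a cosmos and $C$ a small $\W$-category. Then $\PP(C)$ is a cocomplete $\W$-category. For every cocomplete univalent $\W$-category $X$, restriction along $h$ is an equivalence
\[
\Fun^{\mathrm{cc}}_\W(\PP(C),X)\simeq\Fun_\W(C,X).
\]
\end{theorem}

We begin with the part of the argument that needs no hypothesis on $\W$. An \emph{adjunction} between $l\colon Y\to X$ and $r\colon X\to Y$ is an equivalence of premodules $X(l,1)\simeq Y(1,r)$.

\begin{lemma}\label{lem:leftAdjoints}
Let $\W$ be any base, $C$ a $\W$-category and $X$ a univalent $\W$-category. Restriction along $h$ is fully faithful on the left adjoint functors $\PP(C)\to X$. If the nerve of $f\colon C\to X$ has a left adjoint $l$, then $lh\simeq f$.
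\end{lemma}
\begin{proof}
Let $l\dashv r$, let $l'\colon\PP(C)\to X$ be any functor, and put $t=rl'$. By~\eqref{eq:transformations} and the adjunction, the map $\map(l,l')\to\map(lh,l'h)$ is identified with $\map(1,t)\to\map(h,th)$. By Theorem~\ref{thm:Grothendieck}, this is the restriction map
\[
\map(\ev,\ev(1,t))\to\map(\ev(1,h),\ev(1,th)).
\]
It is an equivalence by Theorem~\ref{thm:Yoneda} and Lemma~\ref{lem:extension}. If $l\dashv N_f$, then
\[
X(lh,1)\simeq\PP(C)(h,N_f)\simeq\ev(1,N_f)\simeq X(f,1),
\]
so that $lh\simeq f$ by Corollary~\ref{cor:representable}.
\end{proof}

We will construct colimits first in $\Gl(C)$ and then reflect them into $\PP(C)$. Fix a small $\W$-category $C$ and a global object $a$ of $\W$. Regard $Q=(C_{/a})_0$ as a $\BB_{/C_0}$-category, with fibre $\W_1(pc,a)$ at $c$. For a map $T\to Q$ in $\widehat\EE$, a \emph{cocone} is a map $T\to Q_{/x}$ over $Q$. We say that $T$ \emph{has a colimit} if there is a cocone that is initial in every context over $C_0$.

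The copresheaf of cocones inverts final maps in $T$ and carries colimits in $T$ to limits. If $\W$ is locally cocomplete, the objects $T$ that have a colimit are therefore closed under small colimits. They also include every $T$ that receives a final map from an object of $\BB$.

\begin{lemma}\label{lem:reflection}
Let $\W$ be a cosmos, and let $F'$ be a premodule from $C$ to $\one_a$ such that $F'_0$ has a colimit. Then there is a map $F'\to F$ to a presheaf that induces an equivalence $\Gl(C)_1(F,G)\simeq\Gl(C)_1(F',G)$ for every presheaf $G$ in any context.
\end{lemma}
\begin{proof}
We first construct a map $F'\to F$ to a presheaf such that $F'_0\to F_0$ is the initial cocone. Form $\PP(\one_a)\to\Gl(\one_a)$ over $\W^{\op}$ and take opposites. This gives a fully faithful functor $\iota\colon Y\to Y'$ over $\W$, and $Y$ is a univalent $\W$-category by Theorems~\ref{thm:Grothendieck} and~\ref{thm:homs}.

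An object of $Y'$ of type $e$ is a map $T\to\W_1(e,a)$, and the objects of $Y$ are the slices $\W_1(e,a)_{/y}$. An arrow $T\to T'$ of grade $u$ is a map $T'\to T$ over $u\otimes-$. Moreover,
\[
\Fun_\W(C,Y')\simeq\PMod(C,\one_a)^{\op},\qquad\Fun_\W(C,Y)\simeq\Mod(C,\one_a)^{\op}.
\]
Let $\phi\colon C\to Y'$ classify $F'$. At an object $c$, the initial cocone $F'_0\to Q_{/x}$ gives an arrow $\iota x(c)\to\phi(c)$ of identity grade, and hence a map $Y(1,x(c))\to Y'(\iota,\phi(c))$.

We claim that this map is an equivalence. Both sides are contravariant over $\W_1$ by Lemma~\ref{lem:end}(2). So it suffices to compare the arrows out of an object $y$ of $Y$ with a grade $u$, in a context in $\BB$. The pullback of $\W_1(e,a)_{/y}$ along $u\otimes-$ is $\W_1(pc,a)_{/[u,y]}$. The claim is therefore the universal property of the initial cocone.

Corollary~\ref{cor:representable} now yields a functor $\psi\colon C\to Y$ with $Y(1,\psi)\simeq Y'(\iota,\phi)$. By Lemma~\ref{lem:extension} and~\eqref{eq:transformations}, this equivalence is induced by a transformation $\iota\psi\to\phi$. Its component at $c$ has the same universal property as $\iota x(c)\to\phi(c)$, so the two agree. The corresponding map of premodules is the desired map $F'\to F$.

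Now let $G$ be a presheaf of type $b$. By Lemma~\ref{lem:end}, it suffices to show that $H(F^i_m,G)\to H((F')^i_m,G)$ is an equivalence on sections over each $u\colon A\to\W_1(a,b)$ with $A\in\BB$. After base change we may assume that $G$ and $u$ are global. For any $S\to C_m$, consider the map
\[
\map_{/(C_{/b})_0}(S\times_{C_0}F_0,G_0)\to\map_{/(C_{/b})_0}(S\times_{C_0}F'_0,G_0).
\]
We need it to be an equivalence for $S=C_m$. Both sides carry colimits in $S$ to limits, and they invert final maps by (R2). We may thus assume that $S\in\BB$. Let $c$ and $c'$ be the $i$th and the last vertex of $S\to C_m$, and let $t$ be the grade of the composite $c\to c'$. The two sides are the spaces of maps from the fibres of $F_0$ and $F_0'$ at $c'$ into the pullback of $\W_1(pc,b)_{/G(c)}$ along
\[
t\otimes-\otimes u\colon\W_1(pc',a)\to\W_1(pc,b).
\]
This pullback is representable because $\W$ is closed on both sides. The claim follows, as $F'_0\to F_0$ is the initial cocone.
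\end{proof}

\begin{proposition}\label{prop:cocomplete}
If $\W$ is a cosmos and $C$ is a small $\W$-category, then $\PP(C)$ is a cocomplete $\W$-category.
\end{proposition}
\begin{proof}
It is a $\W$-category by Theorem~\ref{thm:homs}. The hypotheses are stable under base change. So let $q\colon D\to\W$ be a small $\W$-category, let $f\colon D\to\PP(C)$ classify a module $M$, and let $K$ be a global presheaf on $D$ of type $a$.

Put $\mu=sf\colon D\to\PSh(C)$. Let $\beta\colon\nu_D\to\mu^*\nu_C$ be the transformation that sends $u\colon qd\to b$ to the composite $\mu(d)\to\nu_C(qd)\to\nu_C(b)$. The nerve of $f$ extends to the functor $N_f\colon\Gl(C)\to\Gl(D)$ that classifies $\Gl(C)(f,1)$. As mapping objects in $\Gl(C)$ are pullbacks, this functor is
\[
(G\to\nu_C(b))\longmapsto\bigl(\mu^*G\times_{\mu^*\nu_C(b)}\nu_D(b)\to\nu_D(b)\bigr).
\]
Let $F'=(\mu_!K\to\nu_C(a))$ be the transpose of $K\to\nu_D(a)\to\mu^*\nu_C(a)$. The unit of $\mu_!\dashv\mu^*$ gives a map $K\to N_f(F')$. By naturality of $\beta$, an arrow $K\to N_f(G)$ of grade $u$ is a map $K\to\mu^*G$ over $\mu^*\nu_C(u)$. By adjunction, this is an arrow $F'\to G$ of grade $u$. The map $K\to N_f(F')$ thus induces equivalences
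\begin{equation}\label{eq:colimit}
\Gl(C)_1(F',G)\simeq\Gl(D)_1(K,N_f(G)).
\end{equation}

Next we show that $F'_0$ has a colimit. As a simplicial object over $D$, the object $K$ is the colimit of the objects $\Delta^j\times K_n$, indexed by the maps $\ord j\to\ord n$. The reflection into right fibrations over $D$ inverts $\{j\}\times K_n\to\Delta^j\times K_n$. Hence $K$ is a small colimit of right fibrations that are freely generated by vertex maps $x\colon K_n\to D_0$.

By adjunction, $\mu_!$ carries the right fibration generated by $x$ to $M(1,x)_{\bullet,0}\to C$. Colimits of right fibrations over $C$ are computed degreewise, because colimits are universal. It follows that $F'_0$ is a small colimit of objects $M_{0,0}\times_{D_0}K_n$. Since $M$ and $K$ are modules and $D$ is a $\W$-category, (R2) provides final maps
\[
C_0\times D_0^{n+1}\to M_{0,0}\times_{D_0}K_n .
\]
Their domains lie in $\BB$, so $F'_0$ has a colimit.

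Let $F'\to F$ be as in Lemma~\ref{lem:reflection}. By~\eqref{eq:colimit}, the composite $K\to N_f(F')\to N_f(F)$ exhibits $F$ as the $K$-weighted colimit of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocompletion}]
The first claim is Proposition~\ref{prop:cocomplete}. Let $f\colon C\to X$ be a functor. Since $X$ is cocomplete, the premodule $\PP(C)(1,N_f)$ satisfies the dual condition of Corollary~\ref{cor:representable}. So $N_f$ has a left adjoint. By Lemma~\ref{lem:leftAdjoints}, it remains to show that a functor $l\colon\PP(C)\to X$ is cocontinuous if and only if it has a right adjoint.

Since $N_h$ is the identity, every presheaf $F$ is the $F$-weighted colimit of $h$. If $l$ is cocontinuous, the canonical transformation $N_h\to N_{lh}l$ therefore induces a map $X(l,1)\to\PP(C)(1,N_{lh})$ that is an equivalence at every $F$, in every context. Hence $l\dashv N_{lh}$.

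Conversely, let $l\dashv r$, and let $F$ be a $K$-weighted colimit of $g\colon D\to\PP(C)$. The adjunction gives $N_gr\simeq N_{lg}$, and so
\[
X(lF,1)\simeq\PP(C)(F,r)\simeq\PP(D)(K,N_gr)\simeq\PP(D)(K,N_{lg}).
\]
This equivalence carries the identity of $lF$ to the canonical map $K\to N_g(F)\to N_{lg}(lF)$. By Lemma~\ref{lem:extension} it is induced by that map, which means that $l$ preserves the colimit. Adjunctions are stable under base change, so $l$ is cocontinuous.
\end{proof}

\begin{thebibliography}{HHLN23}
\bibitem[AM24]{AM} F.~Abell\'an and L.~Martini, \emph{$(\infty,2)$-topoi and descent}, arXiv:2410.02014.
\bibitem[AMc26]{AMcD} N.~Arkor and D.~McDermott, \emph{Presheaves and cocompletions in formal category theory}, arXiv:2604.22370.
\bibitem[AF20]{AF} D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories}, High. Struct. \textbf{4} (2020).
\bibitem[Ber20]{Ber} J.~D. Berman, \emph{Enriched $\infty$-categories I: enriched presheaves}, arXiv:2008.11323.
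\bibitem[CRS26]{CRS} E.~Cavallo, E.~Riehl and C.~Sattler, \emph{Directed univalence for simplicial objects in an $\infty$-topos}, arXiv:2607.02420.
\bibitem[Con26]{Con} V.~Constantin, \emph{The internal Yoneda lemma for locally Cartesian closed $\infty$-categories}, arXiv:2607.14016.
\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.
\bibitem[Gla16]{Gla} S.~Glasman, \emph{A spectrum-level Hodge filtration on topological Hochschild homology}, Selecta Math. \textbf{22} (2016).
\bibitem[Hau16]{Hau} R.~Haugseng, \emph{Bimodules and natural transformations for enriched $\infty$-categories}, Homology Homotopy Appl. \textbf{18} (2016).
\bibitem[HHLN23]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma \textbf{11} (2023), e111.
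\bibitem[Hei23]{Hei23} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. \textbf{417} (2023), 108941.
\bibitem[Hei24]{Hei24} H.~Heine, \emph{On bi-enriched $\infty$-categories}, arXiv:2406.09832.
\bibitem[Hin20]{Hin20} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020).
\bibitem[Hin23]{Hin23} V.~Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, Theory Appl. Categ. \textbf{39} (2023).
\bibitem[Lam21]{Lam} M.~Lambert, \emph{Discrete double fibrations}, Theory Appl. Categ. \textbf{37} (2021).
\bibitem[LW25]{LW} R.~B.~B. Lucyshyn-Wright, \emph{V-graded categories and V-W-bigraded categories: Functor categories and bifunctors over non-symmetric bases}, arXiv:2502.18557.
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
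\bibitem[Mar21]{Mar21} L.~Martini, \emph{Yoneda's lemma for internal higher categories}, arXiv:2103.17141.
\bibitem[Mar22]{Mar22} L.~Martini, \emph{Cocartesian fibrations and straightening internal to an $\infty$-topos}, arXiv:2204.00295.
\bibitem[MW22]{MW22} L.~Martini and S.~Wolf, \emph{Presentable categories internal to an $\infty$-topos}, arXiv:2209.05103.
\bibitem[MW24]{MW24} L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category theory}, High. Struct. \textbf{8} (2024), 97--192.
\bibitem[MSV23]{MSV} L.~Moser, M.~Sarazola and P.~Verdugo, \emph{Internal Grothendieck construction for enriched categories}, arXiv:2308.14455.
\bibitem[RZ25]{RZ} D.~Reutter and M.~Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.
\bibitem[Rez01]{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001).
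\bibitem[RS17]{RS} E.~Riehl and M.~Shulman, \emph{A type theory for synthetic $\infty$-categories}, High. Struct. \textbf{1} (2017).
\bibitem[Rui24]{Ruit} J.~Ruit, \emph{Formal category theory in $\infty$-equipments II: Lax functors, monoidality and fibrations}, arXiv:2408.15190.
\bibitem[Shu13]{Shu} M.~Shulman, \emph{Enriched indexed categories}, Theory Appl. Categ. \textbf{28} (2013).
\bibitem[Ste24]{Stenzel} R.~Stenzel, \emph{The $(\infty,2)$-category of internal $(\infty,1)$-categories}, arXiv:2402.01396.
\bibitem[Stv17]{Stev} D.~Stevenson, \emph{Covariant model structures and simplicial localization}, North-West. Eur. J. Math. \textbf{3} (2017).
\bibitem[Str83]{Street} R.~Street, \emph{Enriched categories and cohomology}, Quaestiones Math. \textbf{6} (1983).
\bibitem[Woo76]{Wood} R.~J. Wood, \emph{Indicial methods for relative categories}, Ph.D. thesis, Dalhousie University, 1976.
\end{thebibliography}
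\end{document}
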